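\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\usepackage[margin=1.25in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\htop}{\mathrm h_{\mathrm{top}}}
\newcommand{\fb}{\mathfrak b}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}

\title{Barcode entropy without topological entropy in finite smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a $C^\infty$ Reeb flow on the boundary of a Liouville domain, the barcode entropy of wrapped Floer homology is at most the topological entropy. We prove that no finite degree of smoothness suffices for this. For all $r\ge2$ and $n\ge 8r^2+12$, the standard contact sphere $S^{2n-1}$ carries a $C^r$ contact form with zero topological entropy and positive barcode entropy. On every Liouville domain of dimension $2n$, the barcode entropy of a $C^r$ form can exceed any given multiple of its topological entropy.
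\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
This paper asks how smooth a Reeb flow must be for its Floer homology to force chaotic dynamics.

Barcode entropy $\hbar$ is the exponential growth rate of the number of Floer bars whose length is bounded away from zero. \c Cineli, Ginzburg and G\"urel \cite{CGG21} introduced it for Hamiltonian diffeomorphisms. They proved that it is at most the topological entropy (Theorem A), that it is at least the entropy of any hyperbolic set (Theorem B), and that the two entropies agree on surfaces. These results were extended to geodesic flows in \cite{GGM22} and to Reeb flows in \cite{FLS23,CGGM24}. In higher dimensions the inequality in Theorem A can be strict \cite{Cin23}. See \cite{CGGM26} for a survey.

Fernandes \cite{Fe24,Fe25} developed the theory for wrapped Floer homology. His version of Theorem A states that
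\begin{equation}\label{A}
\hbar^{HW}(\alpha,\Lambda_0\to\Lambda_1)\le\htop(\alpha)
\end{equation}
for a $C^\infty$ contact form $\alpha$ on the boundary of a Liouville domain and two Legendrians with exact fillings. This contains the lower bounds for entropy in terms of loop space homology, such as \cite{MS11}. It was refined in \cite{CGG25}, where $\htop$ is replaced by the entropy of a suitable invariant measure.

All these proofs of Theorem A rest on Yomdin's theorem \cite{Yom87}, and it is pointed out in \cite{CGG25} that $C^\infty$ smoothness is needed at least for the proof. Yomdin's bound on volume growth does fail in finite smoothness, because tiny oscillations can be amplified near a hyperbolic point, as in Misiurewicz's examples \cite{Mis73}. However, a tiny oscillation is small in Hofer's norm and barely changes a barcode, so this does not settle the question for \eqref{A}. The homological analogue of \eqref{A}, Shub's entropy conjecture, was recently disproved for non-invertible $C^1$ maps \cite{OAI26}. That example carries no symplectic structure.

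We show that \eqref{A} fails in every finite smoothness, and that positive barcode entropy does not even imply positive topological entropy.

\subsection{Main results}
Let $(M,\lambda)$ be a Liouville domain of dimension $2n$ with connected boundary $\Sigma$. Let $L_0,L_1$ be transverse, connected, oriented, exact asymptotically conical Lagrangians. We assume that their boundaries $\Lambda_0,\Lambda_1$ are non-empty and connected; by transversality they are disjoint. A \emph{contact form} is a positive multiple of $\lambda|_\Sigma$ by a function.

For a contact form $\alpha$, let $\fb_\eps(\alpha,c)$ be the number of bars of length at least $\eps$, beginning at or below $c$, in the filtered wrapped Floer homology of $(\alpha,L_0\to L_1)$. The barcode depends continuously on $\alpha$ in the $C^0$ topology, so it is defined for forms of finite smoothness; see Section \ref{prelim}. As in \cite{Fe24}, put
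\[
\hbar^{HW}(\alpha,\Lambda_0\to\Lambda_1)=\lim_{\eps\to0}\ \limsup_{c\to\infty}\frac{\log^+\fb_\eps(\alpha,c)}{c}.
\]
A contact form is \emph{Zoll} if all its Reeb orbits are closed and have the same minimal period.

\begin{theorem}\label{T1}
Let $r\ge2$ and $n\ge 8r^2+12$, and suppose that $\Sigma$ admits a smooth Zoll contact form. Then there is a contact form $\alpha$ of class $C^r$ with
\[
\htop(\alpha)=0\qquad\text{and}\qquad\hbar^{HW}(\alpha,\Lambda_0\to\Lambda_1)>0.
\]
\end{theorem}

Theorem \ref{T1} applies to the ball in $\R^{2n}$ with two transverse Lagrangian subspaces, and to the disc cotangent bundle of $S^n$ with two fibers. Since every invariant measure has zero entropy, the refinement in \cite{CGG25} also fails in class $C^r$.

Without any assumption on $\Sigma$, inequality \eqref{A} fails even up to a constant factor.

\begin{theorem}\label{T2}
Let $r\ge2$ and $n\ge 8r^2+12$. For every $(M,\lambda,L_0,L_1)$ as above and every $A>0$, there is a contact form $\alpha$ of class $C^r$ with
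\[
\hbar^{HW}(\alpha,\Lambda_0\to\Lambda_1)>A\,\htop(\alpha).
\]
\end{theorem}

\begin{remark}
The dimension grows with $r$, and we do not know whether Theorem \ref{T1} holds for all $r$ in one dimension. Our construction says nothing about infinite bars, or about the absolute barcode entropy of symplectic homology.
\end{remark}

The construction starts from a $\delta$-small perturbation of an integrable system with two degrees of freedom. An orbit of energy $O(\delta)$ goes around a heteroclinic cycle in time of order $\log(1/\delta)$, and at each turn it must pass through one of $N$ slits. When $\delta$ is a fixed negative power of $N$, the perturbation is $C^r$-small and there are exponentially many chords of duration about $1/\delta$. We show that these chords are endpoints of long bars, because every chord that could cancel them is pushed away by a monotone deformation.

To remove the topological entropy, we run the perturbed system forward for a time of order $1/\delta$ and then backward for the same time, so that its orbits close up. The clock that reverses the direction is a symplectic annulus of very large area. We find room for it in the cotangent bundle of a Heisenberg nilmanifold.

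Amplification near a hyperbolic point is Misiurewicz's mechanism \cite{Mis73}. Undoing the dynamics by a mirror copy goes back to Wilson's plugs \cite{Wil66}. The use of the nilmanifold was suggested by Chekanov's tori \cite{Che96} and the counterexample to Lagrangian Poincar\'e recurrence in \cite{BS24}. Counting long bars through chords that cannot cancel is the strategy of Theorem B in \cite{CGG21}; Proposition \ref{crit} replaces the crossing energy estimate used there.

Section \ref{prelim} fixes conventions, and Section \ref{sec:crit} gives the criterion for long bars. Section \ref{sec:model} analyzes the system with two degrees of freedom. Section \ref{sec:ham} builds from it a $C^r$ Hamiltonian with zero entropy. The theorems are proved in Section \ref{sec:proof}.

\section{Wrapped Floer homology preliminaries}\label{prelim}

\subsection{Hamiltonians and barcodes}
We use the conventions of \cite{Fe24}. Coefficients are in $\Z_2$, and the primitives of $\lambda$ on the completed Lagrangians $\widehat L_0,\widehat L_1\subset\widehat M$ vanish on the cylindrical end. Canonical coordinates are listed as (position, momentum), so $\dot q=\p_pH$ and $\dot p=-\p_qH$.

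A \emph{chord} of $H$ is a time-one orbit from $\widehat L_0$ to $\widehat L_1$. When it lies in the cylindrical end, its action is $\mathcal A=\int\lambda-\int H\,dt$. A non-degenerate chord has an intersection sign. The Floer differential reverses this sign, and continuation maps preserve it.

Replacing $\alpha$ by a constant multiple rescales both entropies by the same factor. We may therefore regard $\alpha$ as a graph in the cylindrical end. It bounds a Liouville domain, whose filtered wrapped Floer homology we denote by $HW^c(\alpha)$.

Let $\alpha$ be smooth, and let $\rho$ be the function, homogeneous of degree one, that equals $1$ on the graph. Consider a \emph{semi-admissible} Hamiltonian $H=h(\rho)$. Here $h=0$ on $[0,1]$, $h''>0$ on $(1,2)$, and $h$ is affine on $[2,\infty)$ with a slope that is not the length of a Reeb chord. A Reeb chord of length $c=h'(\rho)$ gives a chord of $H$ with action $A_h(c)=\rho h'(\rho)-h(\rho)$. By \cite[Section 3]{Fe24}, for $c\le c'\le h'(2)$ we have
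\begin{equation}\label{repar}
c'-c\le A_h(c')-A_h(c)\le2(c'-c),\qquad HW^c(\alpha)\cong HW^{A_h(c)}(H),
\end{equation}
and the isomorphisms commute with the persistence maps.

\subsection{Forms of finite smoothness}
If two smooth forms satisfy $e^{-s}\le\alpha'/\alpha\le e^s$, continuation maps interleave their persistence modules with respect to $c\mapsto e^sc$. For a continuous form $\alpha$, define $HW^c(\alpha)$ as the direct limit of $HW^c(\alpha')$ over smooth forms $\alpha'>\alpha$. The interleavings pass to this limit. The isometry theorem for $q$-tame modules \cite{CDSGO16} then gives the only property we need: if smooth forms $\alpha_i$ converge uniformly to $\alpha$, then
\begin{equation}\label{limit}
\fb_{\eps/2}(\alpha,c+1)\ge\liminf_{i\to\infty}\fb_\eps(\alpha_i,c).
\end{equation}

\section{A criterion for long bars}\label{sec:crit}

Let $H_\mu$, $\mu\in[-1,1]$, be a smooth family of Hamiltonians on $\widehat M$, non-decreasing in $\mu$. Suppose that $H_0$ is semi-admissible and that $H_\mu=H_0$ outside a fixed compact set. The \emph{speed} of a chord $x$ of $H_\mu$ is $\int_0^1\p_\mu H_\mu(x(t))\,dt$. A chord is \emph{static} if $H_\mu$ is independent of $\mu$ in a neighborhood of it.

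\begin{proposition}\label{crit}
Let $0<\eps<1$ and $c_-\le c_+$. Suppose that, for all $\mu$, the chords of $H_\mu$ with action in $[c_--1,c_++1]$ and speed at most $\eps$ are non-degenerate and all have the same sign. If there are $\nu$ static chords with action in $[c_-,c_+]$, then the barcode of $H_0$ has at least $\nu/2$ bars of length at least $\eps/2$ beginning below $c_++1$.
\end{proposition}

\begin{proof}
Call a non-degenerate chord \emph{even} if it has the sign in the statement, and \emph{odd} otherwise. Let $L'$ be a compactly supported Hamiltonian perturbation of $\widehat L_1$. For $\mu<\mu'$, define continuation maps using a non-decreasing function $\mu(s)$ that is constant outside $[0,1]$. A continuation strip $U$ from $x$ to $x'$ satisfies
\begin{equation}\label{energy}
\mathcal A(x)-\mathcal A(x')=\operatorname{Energy}(U)+\int_0^1\frac{d\mu}{ds}\int_0^1\p_\mu H_{\mu(s)}(U(s,t))\,dt\,ds.
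\end{equation}

\emph{Step 1: odd chords sink.} Suppose that $\mu'-\mu$ is small, $L'$ is $C^\infty$-close to $\widehat L_1$, and the almost complex structures are close to a fixed one. We claim that if $x$ is odd and $\mathcal A(x)\in[c_--1,c_++1]$, then
\[
\mathcal A(x')\le\mathcal A(x)-\eps(\mu'-\mu).
\]

Otherwise there is a sequence of strips violating this, with $\mu,\mu'\to\mu_\infty$ and with the perturbations tending to zero. By \eqref{energy}, their energies tend to zero. They stay in a compact set by the maximum principle, and exactness excludes bubbling. By Gromov compactness, all their slices $U(s,\cdot)$ are eventually close to chords of $H_{\mu_\infty}$.

On $[0,1]^2$, a subsequence converges to a chord $x_\infty$. Its action lies in $[c_--1,c_++1]$, and by \eqref{energy} its speed is at most $\eps$. Hence $x_\infty$ is non-degenerate and even; in particular it is isolated. Slices depend continuously on $s$, so all of them are close to $x_\infty$. Then $x$ is close to $x_\infty$ and is even, a contradiction.

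\emph{Step 2: the complexes.} Subdivide $[-1,0]$ and $[0,1]$ finely. Choose $L'$ so that all chords at the subdivision points are non-degenerate, and so that $L'$ and its primitive are unchanged near the endpoints of the static chords. Let $C_-,C_0,C_+$ be the Floer complexes at $\mu=-1,0,1$. Composing the small continuation maps gives chain maps
\[
C_-\xrightarrow{\ \mathcal X_-\ }C_0\xrightarrow{\ \mathcal X_+\ }C_+.
\]
They preserve parity and do not increase action. By Step 1, for $c\in[c_-,c_++1]$, they send odd chains of action less than $c$ to chains of action less than $c-\eps$.

Fix $c\in[c_-,c_+]$. Let $V_c$ be the span of the given static chords of action $c$, which are even, and let $\pi:C_+\to V_c$ be the coordinate projection. By \eqref{energy}, a chain of continuation strips joining two of these chords has zero energy. It thus consists of constant strips, which are regular. Hence $\pi\mathcal X_+\mathcal X_-$ is the identity on $V_c$.

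\emph{Step 3: the bars.} For $x\in V_c$, the chain $\p x$ is odd and has action less than $c$. So $\p\mathcal X_-x=\mathcal X_-\p x$ has action less than $c-\eps$, and $\mathcal X_-x$ is a cycle in the subquotient of $C_0$ with actions in $[c-\eps,c]$.

The map $\pi\mathcal X_+$ vanishes on chains of action less than $c$. It also vanishes on $\p y$ whenever $y$ has action less than $c+\eps$. Indeed, if $y$ is odd then $\mathcal X_+y$ has action less than $c$, and if $y$ is even then $\p y$ is odd.

Therefore the natural map from the homology of the action window $[c-\eps,c]$ to that of the window $[c,c+\eps)$ has rank at least $\dim V_c$. This rank counts the bars that end at $c$ and begin below $c-\eps$, together with the bars that begin at $c$ and do not end before $c+\eps$. Summing over $c$ counts each bar at most twice. The proposition follows by letting $L'\to\widehat L_1$ and using the stability of barcodes.
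\end{proof}

\section{A model with many chords}\label{sec:model}

Fix a smooth even function $\beta:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. The model lives on a product of two cylinders, with coordinates $z=(q,p,\theta,u)$. It depends on a large even integer $N$ and a small $\delta>0$.

\subsection{Gates and traps}
On the first cylinder, choose a function $g(q,p)$ that is invariant under rotation by one sixth of a turn. It equals $p$ outside six disjoint discs, which miss the line $q=0$. In each disc it has two critical points: a maximum, and a saddle with critical value $0$. The level $g=0$ thus consists of a \emph{main curve}, going once around the cylinder, and a loop attached at each saddle.

We require each disc to contain two disjoint symplectic charts $(X,Y)\in[-2,2]^2$:
\begin{itemize}
\item a \emph{gate}, centered at the saddle, in which $g=XY$; the main curve arrives along the positive $Y$-axis and leaves along the positive $X$-axis;
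\item a \emph{trap}, centered on the loop, in which $g=Y$.
\end{itemize}
To obtain such a function, take any Morse function of this shape, make it quadratic near the saddles, and rescale $q$ and $p$.

Starting from $q=0$, give the gates the types $0,+,-,0,+,-$. Let $\beta_0,\beta_+,\beta_-$ be the sums of $\beta(X)\beta(Y)$ over the gates of each type, and let $\beta_*$ be the same sum over the traps.

On the second cylinder, $\theta\in\R/4\Z$ and $u\in\R$. Choose three functions.
\begin{itemize}
\item $f:\R/4\Z\to[-\frac34,\frac34]$. The set $\{|f|<\frac12\}$ consists of two intervals, on which $f=\theta$ and $f=2-\theta$ respectively.
\item $\tilde\beta:\R\to[0,1]$, equal to $1$ on $[-3,3]$ and supported in $(-4,4)$.
\item $G:\R\to[-1,1]$, equal to $1$ for $|u|\ge1$, with $j$-th derivative $O(N^j)$ for each $j$. The set $\{G<\frac12\}$ consists of $N$ intervals, the \emph{slits}. On each slit $G''\ge N^2$ and $\min G=-1$.
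\end{itemize}
On $[-1,1]$, one can take for $G$ a fixed $2$-periodic function of $Nu$. Put
\[
f_\delta=\big((1-\delta)\beta(u)+\delta\tilde\beta(u)\big)f(\theta)
\]
and
\begin{equation}\label{K}
K_\delta=\big(1-(1-\delta)\beta_*\big)g+(\beta_+-\beta_-)f_\delta+\delta\beta_0G(u)=K_0+\delta K'.
\end{equation}
The function $K_0$ does not depend on $N$, and $K'$ is bounded.

In a gate, $K_\delta=XY+\beta(X)\beta(Y)\,c$, where $c$ is $\delta G(u)$, $f_\delta$ or $-f_\delta$ according to the type. The function $c$ is conserved there, and $|c|\le\frac34$. Define
\[
\Phi(s)=s\log(1/s)+(1+a_0)s,\qquad a_0=2\int_1^2\frac{\beta(X)}{X}\,dX,
\]
so that $\Phi'(s)=\log(1/s)+a_0$.

\begin{lemma}\label{gate}
Let an orbit of $K_\delta$ with energy $E$, $|E|\le\delta/4$, enter a gate at $Y=2$.
\begin{enumerate}
\item If $c<E$, it leaves at $X=2$ after time $\log(4/(E-c))$. Meanwhile $(\theta,u)$ moves by the Hamiltonian flow of $c$ for time $\Phi'(E-c)$.
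\item If $c\ge E$, it stays in the corresponding disc for time at least $2/\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
While $1\le Y\le2$, we have $XY=E-\beta(Y)c$, so $|X|<1$ and $\dot Y=-Y$. In $[-1,1]^2$ the flow is linear, with $XY=E-c$. The exit is symmetric to the entrance. Integrating $1$ and $\beta(X)\beta(Y)$ along the orbit gives (1).

If $c=E$, the orbit converges to the saddle. If $c>E$, it leaves at $X=-2$ and follows the loop into the trap. There $\dot X=1-(1-\delta)\beta(X)$ and $|Y|\le|E|/\delta\le\frac14$, so crossing $|X|\le1$ takes time $2/\delta$.
\end{proof}

\subsection{Returns}
A \emph{return} is an orbit segment of $K_\delta$ that begins and ends on the fiber $\{q=\theta=0\}$, has duration $0<t\le1/\delta$, and has energy $|E|\le\delta/4$. By Lemma \ref{gate}, a return crosses $3k$ gates along the main curve, where $k\ge2$ is even.

Let $u_i$ be the value of $u$ at the $i$-th crossing of a gate of type $0$. Let $\theta_i\in\R$ be the value of a continuous lift of $\theta$ just after that crossing, with $\theta_0=0$. Define
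\begin{multline*}
S=\sum_{i=1}^k\Big[\Phi\big(E-\delta G(u_i)\big)+\Phi\big(E-f(\theta_i)\big)+\Phi\big(E+f(\theta_i)\big)\\
+u_i(\theta_i-\theta_{i-1})+\Phi_0(E)\Big].
\end{multline*}
Here $\Phi_0'(E)$ is $3(\log4-a_0)$ plus half the time spent outside the gates during one turn. It is smooth near $E=0$ and independent of $N$ and $\delta$. We regard $S$ as a function of $u_1,\dots,u_k$, $\theta_1,\dots,\theta_{k-1}$ and $E$, with $\theta_k$ fixed.

\begin{lemma}\label{returns}
For small $\delta$, returns correspond bijectively to solutions, with $k\ge2$ even, $\theta_k\in4\Z$, $0<E\le\delta/4$ and $t\le1/\delta$, of
\begin{gather}
\delta G(u_i)<E,\qquad|f(\theta_i)|<E,\label{dom}\\
\p_{u_i}S=0\ \ (1\le i\le k),\qquad\p_{\theta_i}S=0\ \ (1\le i<k),\qquad\p_ES=t.\label{eqs}
\end{gather}
The Hessian of $S$ is negative definite wherever \eqref{dom} holds and $E\le\delta/4$.
\end{lemma}

\begin{proof}
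Along a return, $c<E$ at every gate. This gives \eqref{dom}; in particular $E>0$ and each $u_i$ lies in a slit. A gate of type $0$ gives
\[
\theta_i-\theta_{i-1}=\delta G'(u_i)\,\Phi'\big(E-\delta G(u_i)\big),
\]
which is the equation $\p_{u_i}S=0$.

The next two gates together apply the flow of $f_\delta$ for time
\[
\tau_i=\Phi'\big(E-f(\theta_i)\big)-\Phi'\big(E+f(\theta_i)\big),\qquad|\tau_i|\le1/\delta.
\]
On the level of $f_\delta$ in question, $|f|<\frac12$ as long as $|u|\le3$. So $u$ is monotone there, and it moves with speed $\delta$ where $2\le|u|\le3$. Thus a flow line that starts in $|u|<1$ and leaves this set cannot come back within time $1/\delta$. For $i<k$ the flow line ends in a slit, so it stays in $|u|<1$, where $f_\delta=f(\theta)$. Hence $\theta$ is unchanged and $u_{i+1}-u_i=-f'(\theta_i)\tau_i$. This is the equation $\p_{\theta_i}S=0$.

The return ends at $\theta=0$, so $f_\delta=0$ in the last two gates. Thus $\tau_k=0$ and $\theta_k\in4\Z$. Adding the crossing times gives $\p_ES=t$. The same computations prove the converse.

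For the Hessian, note that $\Phi''(s)=-1/s$, and that $\Phi'\ge1$ on the range used. Where \eqref{dom} holds, $f'=\pm1$ is locally constant and $E\pm f<2E$. Therefore
\[
d^2S\le-\delta N^2|du|^2-\frac{|d\theta|^2+k\,dE^2}{E}+4|du|\,|d\theta|+O(k)\,dE^2.
\]
Since $1/E\ge4/\delta$ and $N\ge2$, the right side is negative definite for small $\delta$.
\end{proof}

\begin{lemma}\label{many}
Let $\delta$ be small, let $T=1/(2\delta)$, and let $k$ be the largest even integer not exceeding $T/(8\log(1/\delta))$. Take $\theta_k=0$. For every sequence of $k$ slits, the function
\[
S-TE-\tfrac18(E/\delta)^2
\]
has a critical point that satisfies \eqref{dom}, has $u_i$ in the $i$-th slit of the sequence, and has $0<E<\delta^2$.
\end{lemma}

\begin{proof}
Maximize the function on the compact convex set where $0\le E\le\delta/4$, $|\theta_i|\le E$, and $u_i$ lies in its slit with $\delta G(u_i)\le E$. Since $\Phi'(0^+)=\infty$, all arguments of $\Phi$ are positive at a maximum point. In particular $E>0$.

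The maximum is at least the value $k\Phi(\delta)+k\Phi_0(0)$, taken at $E=0$ and the centers of the slits. On the other hand,
\[
\Phi(E-\delta G)\le\Phi(\delta)+E\Phi'(\delta),\qquad\Phi(E-\theta_i)+\Phi(E+\theta_i)\le2\Phi(E),
\]
and $\sum u_i(\theta_i-\theta_{i-1})=\sum_{i<k}\theta_i(u_i-u_{i+1})\le2kE$. Comparing the two bounds and dividing by $E$ gives
\[
T\le k\log(1/\delta)+2k\log(1/E)+O(k).
\]
Since $T\ge8k\log(1/\delta)$, it follows that $E<\delta^2$. The maximum point is therefore interior.
\end{proof}

\section{A Hamiltonian with zero entropy}\label{sec:ham}

Fix $r\ge2$ and a number $\Pi>0$. Put $m=2r^2$ and $d=n-1\ge4m+11$. We construct a compactly supported $C^r$ Hamiltonian $F$ on $T^*\R^d$. The integer $N$ runs over the large powers of $2$. We write $x\asymp y$ when $x/y$ is bounded above and below by positive constants independent of $N$.

\subsection{The background}
Let $\T=\R/\Z$. The Heisenberg nilmanifold is
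\[
\mathcal N=(\R^m\times\T^m\times\T)/\Z^m,\qquad\mathbf k\cdot(x,\phi,\psi)=(x+\mathbf k,\phi,\psi+\mathbf k\cdot\phi).
\]
Denote the momenta of $(x,\phi,\psi)$ by $(\eta,a,b)$. The element $\mathbf k$ acts on them by $a\mapsto a-b\mathbf k$. So $\eta$, $a+bx$ and $b$ are global fiber coordinates on $T^*\mathcal N$.

Let $\mathcal Q$ be the product of the following factors:
\begin{itemize}
\item the two circles with coordinates $q$ and $\theta$;
\item a circle whose momentum is called $\xi$;
\item the circle $\R/20\Z$, with canonical coordinates $(x_0,\eta_0)$;
\item the nilmanifold $\mathcal N$;
\item the space $\R^l$, where $l=d-2m-5$; points of $T^*\R^l$ are denoted by $w'$.
\end{itemize}
The product of the compact factors is parallelizable, of dimension $2m+5<d/2$. It thus embeds in $\R^d$ with trivial normal bundle. Hence $\mathcal Q$ is an open subset of $\R^d$, and $T^*\mathcal Q\subset T^*\R^d$. We arrange that the origin of $\R^d$ is the point $o$ where $x_0=5$, $x=(\frac12,0,\dots,0)$, and all other coordinates vanish.

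Choose an odd function $v:\R/20\Z\to[-1,1]$ with $v=1$ on $[1,7]$ and $|v|<1$ on $(-1,1)$. Let $\chi:\R\to[0,1]$ be compactly supported and equal to $1$ on $[-R,R]$, where $R$ is a large constant independent of $N$. The \emph{background Hamiltonian} is $F_0=\widehat KV$, where
\begin{align*}
\widehat K&=(1+\xi)\chi(\xi)\chi(p)\chi(u)K_0(z),\\
V&=v(x_0)\chi(\eta_0)\chi(b)\chi(|w'|^2)\prod_{j=1}^m\chi(\eta_j)\chi(a_j+bx_j).
\end{align*}

\subsection{Long tubes}
We first build a long closed curve in $\R\times\R^m$, with coordinates $(x_0,x)$. Take a path along the edges of the unit grid that visits each point of $\{3\}\times\{0,\dots,N\}^m$ once, row by row in the $x_1$-direction. Choose two edges parallel to the $x_1$-axis, separated by between a quarter and a half of the path. Replace each of them by a detour that rises to $x_0=5$, crosses a parallel edge, and descends. Join the resulting path to its mirror image under $x_0\mapsto-x_0$ by two \emph{vertical segments}, parallel to the $x_0$-axis. Finally, round all corners in a fixed symmetric way, within distance $\frac14$.

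This curve has a tubular neighborhood of a fixed small radius, with coordinates $(s,y)$ in which $s$ is arc length along the curve. The coordinate change and its inverse have derivatives bounded independently of $N$. We choose the normal frame to be constant along the vertical segments, scale $y$ so that the tube is $|y|<2$, and include the coordinates of $\R^l$ in $y$. The cotangent lift gives canonical coordinates $(s,\zeta)$ and $w=(y,\eta_y)$.

Put $I=8(Na,\,Nb-\frac32)\in\R^{m+1}$. If $|I|<4$, then $1/N<b<2/N$ and $|a_j|<1/(2N)$. So the set $\{|I|<4\}$ is disjoint from its translates under $\Z^m$. Consequently
\[
\mathcal U_N=\{|\zeta|<5,\ |w|<2,\ |I|<4\},
\]
with the remaining variables free, embeds in $T^*\mathcal Q$. For different powers $N$ of $2$, these sets have disjoint ranges of $b$.

On $\mathcal U_N$ we have $|x_j|\le N+1$, so $|a_j+bx_j|\le4$. The momenta $\eta_0,\eta$ are bounded too. For large $R$, the following properties therefore hold.
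\begin{enumerate}
\item[(T1)] On $\mathcal U_N$, the function $V$ depends only on $s$. We write $V=v(s)$. By symmetry it has mean zero.
\item[(T2)] In a fixed atlas of $T^*\mathcal Q$, the derivatives of $s,\zeta,w$ of each order are bounded independently of $N$. Those of $I$ are $O(N^2)$.
\item[(T3)] The fiber $T_o^*\mathcal Q$ meets $\mathcal U_N$ in two pieces, lying over the midpoints of the two detours. On them $y=\phi=\psi=0$, and $s=0$ or $s=\ell$, where $\ell\asymp N^m$. We have $v=1$ near the arc $[0,\ell]$, and the complementary arc is longer than $2\ell$.
\item[(T4)] The part of $\mathcal U_N$ where $|v|<1$ lies over the vertical segments. There $s=\pm x_0+\mathrm{const}$, $\zeta=\pm\eta_0$, and $w$ depends only on $(x,\eta,w')$.
\end{enumerate}

\subsection{The perturbations}
For each $N$ choose $T\in\Pi(\Z+\frac12)$ with $T\asymp N^{m+2r+1}$, and put
\[
\delta=\frac1{2T},\qquad\kappa=\frac\ell T\asymp N^{-2r-1}.
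\]
Note that $\delta/\kappa\to0$. Let $\tilde\chi(p,u,\xi)$ be compactly supported and equal to $1$ near $(\operatorname{supp}\chi)^3$. On $\mathcal U_N$ define the \emph{clock term}
\[
F'_N=\kappa\zeta\,\beta(2\zeta/5)\,\beta(|w|^2)\,\beta(|I|^2)\,\tilde\chi.
\]

Next, for a real parameter $e$, put $B=e^2+|w|^2+|I|^2$ and
\[
\Gamma=\beta\big(8(B+\xi^2)\big)\,\beta(2K_0/\kappa)\,\beta(u/6)\,\big[(1+\xi)K'+B-\xi^2\big].
\]
The derivative $\p_e\Gamma$ is bounded. For large $N$, the equation
\begin{equation}\label{implicit}
\kappa e=\kappa\zeta+v(s)\,(\widehat K+\delta\Gamma)
\end{equation}
therefore defines a smooth function $e$ on $\mathcal U_N$. Substitute this function into $\Gamma$ and set
\[
F''_N=\delta\,v(s)\,\Gamma.
\]
On the support of $\Gamma$ we have $|e|,|\xi|,|w|,|I|\le\frac12$ and $|\widehat K|\le\frac32\kappa$, so $|\zeta|<\frac52$. Thus $F'_N$ and $F''_N$ have compact support in $\mathcal U_N$. Wherever the cutoffs in $F'_N$ equal $1$, and in particular near the support of $\Gamma$,
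\begin{equation}\label{Fe}
F_0+F'_N+F''_N=\kappa e.
\end{equation}

By (T2), $\|F'_N\|_{C^r}=O(\kappa N^{2r})=O(1/N)$. To estimate $F''_N$, divide all local coordinates by $\kappa$. Since $N^2\kappa\le1$, the functions $G(u)$, $I$, $K_0/\kappa$ and $v\widehat K/\kappa$ then have bounded derivatives of every positive order. By the implicit function theorem, so do $e$ and $\Gamma$. Hence
\[
\|F''_N\|_{C^r}=O(\delta\kappa^{-r})=O(N^{-r-1}).
\]
Summing over the large powers of $2$, we obtain a compactly supported $C^r$ function
\[
F=F_0+\sum_N(F'_N+F''_N).
\]
Its partial sums $F^{(i)}$ are smooth and converge to $F$ in $C^r$.

\begin{proposition}\label{zero}
The Hamiltonian flow of $F$ has zero topological entropy.
\end{proposition}

\begin{proof}
\emph{Step 1: orbits meeting the support of $F''_N$ are periodic.} Let $\mathcal K=\widehat K+\delta\Gamma$, with $e$ frozen at its value on the orbit, which is constant by \eqref{Fe}. Differentiating \eqref{implicit} shows that the flow of $\kappa e$ is a positive time change of the flow of $\kappa\zeta+v(s)\mathcal K$. Along this flow $s$ increases and $\mathcal K$ is conserved. The variables other than $(s,\zeta)$ follow the flow of $\mathcal K$ for time $\kappa^{-1}\int v\,ds$.

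In particular $|w|$, $I$ and $\xi$ are conserved, $(p,u,\xi)$ stays in $(\operatorname{supp}\chi)^3$, and $|\zeta|=|e-v\mathcal K/\kappa|<\frac52$. So the orbit remains in the region where \eqref{Fe} holds. By (T1), it closes up after one turn of $s$.

\emph{Step 2: reduction.} The function $F$ does not depend on $(\phi,\psi)$, so the flow descends to the quotient by the tori $\T^{m+1}$. In the $\Z^m$-cover it moves these tori by translations, and in time $t$ the point $x$ moves a distance $O(|t|)$. Hence, in $T^*\mathcal Q$, the time-$t$ map is affine on each torus with linear part of norm $O(1+|t|)$. The tori thus carry zero entropy. By Bowen's inequality \cite[Theorem 17]{Bow71}, it suffices to treat the quotient.

By the variational principle, it suffices to show that each ergodic measure on the quotient has zero entropy. Such a measure lives on a reduced space where $b$ and $a\bmod b\Z^m$ are fixed. On this space $x\in\R^m$ if $b\neq0$, and $x\in\T^m$ if $b=0$. At most one of the tubes $\mathcal U_N$ meets it. By Step 1, we need only consider the Hamiltonians $F_0$ and $F_0+F'_N$ on a reduced space.

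We use the following observation. Suppose that a flow projects to a Hamiltonian flow on a surface, and moves each remaining factor along a zero-entropy flow at a speed depending only on the point of the surface. An ergodic measure projects to a fixed point or a closed orbit. Over it, the return map is a product of maps of zero entropy. So the measure has zero entropy.

\emph{Step 3: the background.} Consider first $\chi(p)\chi(u)K_0$. On the invariant region $\{|u|<4,\ |p|<R-1\}$, the function $f_0=\beta(u)f(\theta)$ is conserved. On its levels $(q,p)$ follows a Hamiltonian flow, and $(\theta,u)$ moves along the flow of $f_0$. Elsewhere $u$ is conserved and $\theta$ moves on a circle. In both cases the observation applies.

The other factors of $F_0$ are functions on separate surfaces, or depend only on $|w'|^2$. All factors are conserved. On their joint levels, the flow of $F_0$ is a direct product of zero-entropy flows run at constant speeds. So $F_0$ has zero entropy, and so does $\widehat K$.

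\emph{Step 4: the clock.} For each vertical segment, consider the set where $|v(x_0)\chi(\eta_0)|<1$ and $(x,\eta,w')$ lies in the ball $|w|<2$ of that segment. Let $\mathcal T$ be the union of these two sets with the tube. By (T4), $\mathcal T$ is the product of a surface, the ball $|w|<2$, and the space on which $\widehat K$ is defined.

The set $\mathcal T$ is invariant under $F_0+F'_N$. Indeed, $|w|$ is conserved in the tube, so an orbit can leave it only through $|\zeta|=5$, at a point where $v'(s)\ne0$. Outside the tube the orbit preserves $v(x_0)\chi(\eta_0)$ and $(x,\eta,w')$.

On $\mathcal T$, the Hamiltonian depends on the point of the surface and on the conserved quantities $\widehat K$, $\tilde\chi$ and $|w|^2$. Their flows have zero entropy, and $\tilde\chi$ is constant near the support of $\widehat K$. So the observation applies again. Off $\mathcal T$ the flow is that of $F_0$.
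\end{proof}

\subsection{A monotone deformation}\label{sec:def}
Fix $N$ and a partial sum $F^{(i)}$ containing the $N$-th term. Write $E=K_\delta(z)$. On the open set
\[
\mathcal O=\{B+\xi^2<\tfrac18,\ |u|<6,\ |K_0|<\kappa/2\}\subset\mathcal U_N,
\]
all cutoffs equal $1$. There $F^{(i)}=\kappa e$, and \eqref{implicit} reads
\begin{equation}\label{core}
\kappa e=\kappa\zeta+v(s)\big[(1+\xi)E+\delta(B-\xi^2)\big].
\end{equation}

Let $\sigma(u)\ge0$ vanish for $|u|\le4$ and equal $1$ for $|u|\ge5$. Since $K_\delta$ is independent of $\theta$ for $|u|\ge4$, the functions $e,E,\xi,|w|^2,I,\sigma(u)$ Poisson commute on $\mathcal O$. Put
\[
D=(E/\delta)^2+\xi^2+B+\sigma(u),\qquad\mathcal W=\{D<\tfrac1{16}\}.
\]
The set $\mathcal W$ has compact closure in $\mathcal O$.

Choose a non-decreasing function $\gamma$, independent of $N$, that vanishes on $[0,\frac1{100}]$, equals a constant $\gamma_*>0$ on $[\frac1{16},\infty)$, and has sufficiently small $C^2$ norm. Define $\Psi=\delta\gamma(D)$ on $\mathcal W$ and $\Psi=\delta\gamma_*$ elsewhere, and set
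\[
F_\mu=F^{(i)}+\mu\Psi,\qquad\mu\in[-1,1].
\]
The flow of $F_\mu$ preserves $\mathcal W$ and the six functions above. The $C^1$ norm of $F_\mu$ is bounded independently of $N$, $i$ and $\mu$.

\begin{proposition}\label{slow}
Let $N$ be large. Consider the orbit segments of $F_\mu$ in $\mathcal W$ that begin and end on $T_o^*\mathcal Q$ and have duration $t\in[0.9T,1.1T]$.
\begin{enumerate}
\item Each of them is a transverse intersection of $\varphi^t_{F_\mu}(T_o^*\mathcal Q)$ with $T_o^*\mathcal Q$. The sign is the same for all of them and all $\mu$.
\item For $t=T$, at least $N^k$ of them lie in $\{D<\frac1{100}\}$, where $k$ is as in Lemma \ref{many}.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{core}, $\dot s=\kappa(1+O(\delta/\kappa))$ on $\mathcal W$. So $s$ advances by between $0.8\ell$ and $1.2\ell$. By (T3), the segment runs from $s=0$ to $s=\ell$, and $v=1$ along it. On this part of $\mathcal W$, the Hamiltonian $F_\mu$ is a function of the conserved quantities $\zeta,E,\xi,I,|w|^2,\sigma(u)$.

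The variable $z$ follows the flow of $K_\delta$ at the constant speed $\p_EF_\mu\in[0.7,1.3]$, composed with the flow of $\sigma(u)$. The total $K_\delta$-time is less than $2T=1/\delta$. If $|u|\ge4$, the orbit is stopped at the first gate, since $G=1$. Hence $\sigma$ vanishes near the segment, and its $z$-component is a return.

The positions conjugate to $\zeta$, $\xi$ and $I$ move at constant velocities, given by the partial derivatives of $F_\mu$. The point $w$ rotates through the angle $2t\,\p F_\mu/\p|w|^2$. Put
\[
\Xi=S+\ell\zeta+\Omega(\xi,I)-tF_\mu,
\]
where the linear function $\Omega$ records the winding numbers of the positions conjugate to $\xi$ and $I$. By Lemma \ref{returns}, the endpoint conditions say that $\Xi$ is critical in the variables
\begin{equation}\label{vars}
u_1,\theta_1,u_2,\dots,\theta_{k-1},u_k,\ E,\ \zeta,\ \xi,\ I,
\end{equation}
and that the rotation takes the initial value of $w$, which lies in $\{y=0\}$, back to $\{y=0\}$. Here $k$ is the even integer attached to the return.

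Use \eqref{core} to replace the variable $\zeta$ by $e$, and write $\hat E=E/\delta$. Since $\ell/\kappa=T$ and $T\delta=\frac12$, we get
\begin{equation}\label{Xi}
\begin{split}
\Xi=S-TE&-\tfrac12\big(\xi\hat E-\xi^2+e^2+|I|^2+|w|^2\big)\\
&-t\delta\mu\,\gamma(D)+(\ell-t\kappa)e+\Omega(\xi,I).
\end{split}
\end{equation}
At a critical point the rotation angle is $-2\,\p\Xi/\p|w|^2=1+2t\delta\mu\gamma'(D)$. It lies in $(0,\pi)$, so $w=0$.

Consider the Hessian of $\Xi$ in the variables \eqref{vars}, with $\zeta$ replaced by $e$. On the hyperplane $d\xi=d\hat E/2$, the quadratic term in \eqref{Xi} contributes
\[
-\big(\tfrac14d\hat E^2+de^2+|dI|^2\big).
\]
This dominates the Hessian of the term containing $\gamma$, because $t\delta<1$ and $\gamma$ is $C^2$-small. The Hessian of $S$ is negative definite by Lemma \ref{returns}. So the Hessian of $\Xi$ is negative definite on this hyperplane. On the $\xi$-axis it is positive. It is therefore non-degenerate, with exactly one positive eigenvalue. The number of variables is $2k+m+3$, so the sign of its determinant is the same for all segments.

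It remains to compare this determinant with the Jacobian of the \emph{endpoint map}, which sends an initial point of the fiber to the projection to $\mathcal Q$ of its image at time $t$. Use the coordinates $(u_1,E,\zeta,\xi,I,\eta_y)$ on the fiber. At $w=0$, the block $\eta_y\mapsto y$ splits off and is a positive multiple of the identity.

For nearby initial points, $\theta_1,u_2,\dots,\theta_{k-1},u_k$ are computed successively from the equations $\p_{u_j}\Xi=\p_{\theta_j}\Xi=0$, $j<k$. This system is triangular, with diagonal entries $1,-1,\dots,1,-1$. To first order, and up to a fixed linear change, the other components of the endpoint map are the negatives of the derivatives of $\Xi$ in $u_k,E,\zeta,\xi,I$. (The time spent in the last two gates is an even function of $f(\theta_k)$, so freezing $\theta_k$ has no first-order effect.)

By the Schur complement formula, the Jacobian equals $(-1)^{k-1}\det\operatorname{Hess}\Xi$ times a non-zero factor whose sign does not depend on the segment. Since $k$ is even, this proves (1).

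For (2), take $t=T$ and $\Omega=0$, so that the linear terms in \eqref{Xi} vanish. Set $e=0$, $I=0$, $w=0$ and $\xi=\hat E/2$. Where $\gamma=0$, the remaining equations say that $S-TE-\frac18\hat E^2$ is critical. Lemma \ref{many} gives $N^k$ distinct solutions. For each of them $D=\frac54\hat E^2<\frac54\delta^2$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{sec:proof}

\subsection{The contact form}
Choose a smooth contact form $\alpha_*$ on $\Sigma$ with a closed orbit having a neighborhood $\T\times(\text{ball in }T^*\R^d)$ on which
\[
\alpha_*=dt+P\,dQ.
\]
Such a form exists by the neighborhood theorem for transverse curves \cite{Gei08}. A Zoll form of period one has this property, by Darboux's theorem on its space of orbits. For Theorem \ref{T1} we take $\alpha_*$ to be Zoll, so that $\htop(\alpha_*)=0$.

A contact isotopy takes germs of $\Lambda_0$ and $\Lambda_1$ to the germs of $\{t=0,Q=0\}$ and $\{t=\frac12,Q=0\}$ at $P=0$. By general position, the rest of the Legendrians can be moved off the closed orbit. We pull $\alpha_*$ back by these isotopies and shrink the neighborhood. Then $\Lambda_0$ and $\Lambda_1$ meet it exactly in these two discs.

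Let $C$ be a large constant, and put $\alpha_0=\Pi C\alpha_*$. After rescaling coordinates, $\alpha_0=C\,dt+P\,dQ$ on $\R/\Pi\Z\times\mathcal B$, where the ball $\mathcal B$ contains the support of $F$ in its interior. The symplectization of this neighborhood is an open subset of $T^*(\R/\Pi\Z\times\R^d)$, with Liouville form $p_0\,dt+P\,dQ$. In it, the graph of $\alpha_0$ is $\{p_0=C\}$, and $\widehat L_0,\widehat L_1$ are the fibers over $(0,0)$ and $(\Pi/2,0)$.

Replace this part of the graph by $\{p_0+F=C\}$. Along it, the derivative of $p_0+F$ in the Liouville direction is
\begin{equation}\label{rate}
C+P\cdot\p_PF-F\in[0.99C,\,1.01C].
\end{equation}
We take $C$ so large that \eqref{rate} also holds, over $\mathcal B$, for all the functions $F^{(i)}$ and $F_\mu$. The new hypersurface is the graph of a $C^r$ contact form $\alpha$. In the same way, the $F^{(i)}$ give smooth forms $\alpha_i$ converging to $\alpha$.

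Over $\mathcal B$, the Reeb flow of $\alpha$ is a time change of the product of the rotation in $t$ with the flow of $F$. The ratio of Reeb time to Hamiltonian time is \eqref{rate}. Time changes of flows without fixed points preserve the vanishing of entropy \cite{Ohn80}, so by Proposition \ref{zero} this part has zero entropy. Its complement is invariant, and there $\alpha=\alpha_0$. Thus
\begin{equation}\label{upper}
\htop(\alpha)\le\frac{\htop(\alpha_*)}{\Pi C}.
\end{equation}

\subsection{The long bars}
Fix a large $N$, and let $i$ and $F_\mu$ be as in Section \ref{sec:def}. Let $\rho$ be the homogeneous function of degree one that equals $1$ on the graph of $\alpha_i$. Over $\mathcal B$, take the corresponding function for the hypersurface $\{p_0+F_\mu=C\}$. Patch it with $(1+\mu\delta)\rho$, using a fixed homogeneous cutoff of degree zero that equals $1$ over a neighborhood of the support of $F$. This gives a family $\rho_\mu$ with $\rho_0=\rho$ and $0\le\p_\mu\rho_\mu\le O(\delta)\rho$.

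Let $\mathcal W_\mu$ be the cone over $\{p_0+F_\mu=C,\ (Q,P)\in\mathcal W\}$. It is invariant under the flow of $\rho_\mu$. Since $\Psi=\delta\gamma_*$ off $\mathcal W$, there is $c_0>0$, independent of $N$ and $i$, such that
\begin{equation}\label{push}
\p_\mu\rho_\mu\ge c_0\,\delta\,\rho_\mu\qquad\text{outside }\mathcal W_\mu.
\end{equation}

Choose a semi-admissible $h(\rho)$ with slope in $[3CT,4CT]$. Let $H_\mu=h(\rho_\mu)$ on $\{\rho\le3\}$, and interpolate to $h(\rho)$ on $\{\rho\ge4\}$ with a fixed cutoff in $\rho$. This family is non-decreasing in $\mu$. We apply Proposition \ref{crit} with
\[
c_-=A_h(0.99CT),\qquad c_+=A_h(1.01CT).
\]

Since $T\delta=\frac12$, the difference $H_\mu-H_0$ and its Liouville derivative are bounded independently of $N$. A chord that meets $\{\rho\ge3\}$ therefore stays in the region where $h$ is affine, and its action is $A_h(h'(2))+O(1)$. By \eqref{repar}, this exceeds $c_++1$. The points of $L_0\cap L_1$ have bounded action, below $c_--1$. So every chord with action in $[c_--1,c_++1]$ comes from a Reeb chord of $\{\rho_\mu=1\}$ with length in $[0.98CT,1.02CT]$.

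If such a chord lies outside $\mathcal W_\mu$, then by \eqref{push} its speed is at least $0.98CT\,c_0\delta=0.49\,c_0C$. Fix $\eps\in(0,1)$ smaller than this number. It is independent of $N$ and $i$.

If the chord lies in $\mathcal W_\mu$, then by \eqref{rate} it comes from one of the segments in Proposition \ref{slow}. Parametrize $\widehat L_0$ near its initial point by the momentum $P$ on the hypersurface and by $\rho_\mu$. As $h''>0$, the elapsed time $t$ has positive derivative in $\rho_\mu$, so we may use $(t,P)$ instead. In these coordinates the endpoint map of $H_\mu$ is
\[
(t,P)\longmapsto\big(t,\ Q(\varphi^t_{F_\mu}(0,P))\big).
\]
By Proposition \ref{slow}(1), all these chords are non-degenerate and have the same sign. This verifies the hypothesis of Proposition \ref{crit}.

The $N^k$ segments of Proposition \ref{slow}(2) have duration $T\in\Pi(\Z+\frac12)$, so they give chords from $\widehat L_0$ to $\widehat L_1$. Their actions lie in $[c_-,c_+]$ by \eqref{rate}. They are static, because $\Psi$ vanishes near them. Proposition \ref{crit} and \eqref{repar} now give
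\[
\fb_{\eps/4}(\alpha_i,\,1.01CT+1)\ge\tfrac12N^k
\]
for all large $i$. By \eqref{limit},
\[
\fb_{\eps/8}(\alpha,\,2CT)\ge\tfrac12N^k.
\]

For large $N$ we have $k\ge T/(9\log2T)$ and $\log2T\le(m+2r+2)\log N$. Letting $N\to\infty$, we obtain
\begin{equation}\label{lower}
\hbar^{HW}(\alpha,\Lambda_0\to\Lambda_1)\ge\frac1{18\,(m+2r+2)\,C}>0.
\end{equation}

If $\alpha_*$ is Zoll, \eqref{upper} and \eqref{lower} prove Theorem \ref{T1}. In general they prove Theorem \ref{T2}, on choosing $\Pi>18(m+2r+2)\,A\,\htop(\alpha_*)$.\qed

\end{document}
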